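\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\pt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}_{-1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Col}{\mathcal{C}}

\title{The Rescaled Limit of the Teichm\"uller Harmonic Map Flow for All Time}
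\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Teichm\"uller harmonic map flow moves a map from a closed surface together with a hyperbolic metric on that surface. Huxol showed that when the map is made to move $\kappa$ times faster than the metric and $\kappa\to\infty$, a flow through harmonic maps emerges. His theorem covers a short time interval, negatively curved targets, and homotopy classes in which harmonic maps are unique.

We treat every closed target of nonpositive curvature and every homotopy class. We prove that the limit flow is unique and never degenerates in finite time, and that the metrics converge to it on every bounded time interval with error $O(\kappa^{-1/3})$. For negatively curved or locally symmetric targets the error is $O(\kappa^{-1})$, which is optimal.

The maps converge as well if the target is negatively curved or real analytic. We construct a smooth nonpositively curved target for which they do not.
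\end{abstract}

\section{Introduction}

Let $M$ be a closed oriented surface of genus $\gamma\ge2$, let $\M$ be the set of smooth hyperbolic metrics on $M$, and let $(N,G)$ be a smooth closed Riemannian manifold. To a map $u:M\to N$ and a metric $g$ one assigns the \emph{energy}
\[
E(u,g)=\frac12\int_M|du|_g^2\,dv_g .
\]
For fixed $g$ its critical points are the harmonic maps, and its gradient flow is the harmonic map flow $\pt u=\tau_g(u)$. If $N$ has nonpositive sectional curvature, this flow exists for all time and converges to a harmonic map, by Eells--Sampson \cite{ES} and Hartman \cite{Ha}.

Rupflin and Topping \cite{RT} let the metric descend the energy too. Their \emph{Teichm\"uller harmonic map flow} is
\begin{equation}\label{eq:flow}
\pt u=\tau_g(u),\qquad \pt g=\frac{\eta^2}{4}\Rea(P_g(\Phi(u,g))).
\end{equation}
Here $\Phi$ is the Hopf differential, $P_g$ is the $L^2$-projection onto holomorphic quadratic differentials, and $\eta>0$ is a coupling constant. Existence and uniqueness of solutions are due to Rupflin \cite{Ru}. For nonpositively curved targets, solutions are smooth for all time \cite{RTnp}. If time is measured in units of $\kappa=4/\eta^2$, the equations read
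\begin{equation}\label{eq:rescaled}
\pt u=\kappa\,\tau_g(u),\qquad \pt g=\Rea(P_g(\Phi(u,g))),
\end{equation}
and the formal limit as $\kappa\to\infty$ is
\begin{equation}\label{eq:limit}
\tau_g(u)=0,\qquad \pt g=\Rea(\Phi(u,g)).
\end{equation}

Huxol \cite[Theorem 1.2]{Hu} proved that \eqref{eq:rescaled} converges to \eqref{eq:limit}, without a rate, under three restrictions. The curvature of $N$ is strictly negative. The initial map is homotopic neither to a constant nor to a map into a closed geodesic. Finally, time is confined to a short interval $[0,T_0]$, unless the initial map is incompressible. The first two conditions make the harmonic map unique and allow the use of the perturbation theory of \cite{EL}. The third keeps closed geodesics from collapsing: the estimates of \cite{RTnp} which do this for fixed $\kappa$ are lost as $\kappa\to\infty$.

Huxol asked whether \eqref{eq:limit} can degenerate in finite time. Robertson and Rupflin \cite[Theorem 1.2]{RR} reduced this to a question about the image of the collar around a short geodesic of length $\ell$. There is no degeneration if that image has length $O(|\log\ell|^{1/2})$, while a length of order $|\log \ell|^{1/2+\delta}$ forces it. They also constructed a compact target for which the flow from a cylinder does degenerate. Our first result answers the question for nonpositively curved targets, with no hypothesis on the solution.

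We write $\U$ for the set of smooth maps homotopic to a given map $u_0$, and $\Ha(g)\subset\U$ for the $g$-harmonic ones. A \emph{solution of \eqref{eq:limit} in $\U$} is a curve $g$ in $\M$, continuously differentiable into every $C^k$, which at each time satisfies \eqref{eq:limit} for some $u\in\Ha(g(t))$.

\begin{thm}\label{thm:global}
Let $(N,G)$ be closed with nonpositive sectional curvature, let $u_0:M\to N$ be smooth and let $g_0\in\M$. Then \eqref{eq:limit} has a unique solution $g$ in $\U$ with $g(0)=g_0$, and it exists for all $t\in[0,\infty)$.
\end{thm}

This solution is the limit of the rescaled flows at all times. Norms are taken with respect to $g_0$ and an isometric embedding of $N$ in a Euclidean space.

\begin{thm}\label{thm:main}
In the setting of Theorem \ref{thm:global}, let $(u_\kappa,g_\kappa)$ solve \eqref{eq:rescaled} with initial data $(u_0,g_0)$. For every $T<\infty$ and $k\in\mathbb N$ there are $C,c,\kappa_0>0$ such that the following holds, the estimates being valid for $\kappa\ge\kappa_0$ and $t\in[0,T]$.
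\begin{enumerate}
\item We have
\[
\norm{g_\kappa(t)-g(t)}_{C^k}\le C\kappa^{-1/3}.
\]
If $\kappa_n\to\infty$ and $t_n\to t>0$, then a subsequence of $u_{\kappa_n}(t_n)$ converges smoothly to an element of $\Ha(g(t))$.
\item If $N$ is negatively curved or locally symmetric, then
\[
\norm{g_\kappa(t)-g(t)}_{C^k}\le \frac C\kappa,\qquad
\inf_{v\in\Ha(g(t))}\norm{u_\kappa(t)-v}_{C^k}\le C\Big(\frac1\kappa+e^{-c\kappa t}\Big).
\]
\item If $N$ is negatively curved or real analytic, then there is a continuous curve $u(t)\in\Ha(g(t))$, $t\ge0$, such that $u_\kappa(t)\to u(t)$ in $C^k$, uniformly on $[\eps,T]$ for each $\eps>0$. The map $u(0)$ is the limit of the harmonic map flow on $(M,g_0)$ starting at $u_0$.
\end{enumerate}
\end{thm}

Under the assumptions of \cite{Hu} the set $\Ha(g(t))$ is a single map and all three parts apply. The order $\kappa^{-1}$ is optimal (Remark \ref{rmk:sharp}); we do not claim this for the exponent $1/3$. In view of Hartman's theorem one might expect the maps to converge for every nonpositively curved target. They do not.

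\begin{thm}\label{thm:example}
For every $g_0\in\M$ there are a closed three-manifold $N$ with a smooth metric of nonpositive sectional curvature, a smooth map $u_0:M\to N$ and a time $T>0$ such that $u_\kappa(T)$ has no limit in $C^0$ as $\kappa\to\infty$.
\end{thm}

In Section \ref{sec:short} we replace perturbation theory by convexity. The amount by which a map fails to minimise the energy controls its pull-back metric, and this is all that enters the equation for $g$. Theorem \ref{thm:global} is proved in Section \ref{sec:global}, where we show that images of collars have bounded length. Shortening the necks of minimisers on degenerating surfaces is an idea that goes back at least to Chen and Tian \cite{CT}. We need to shorten all long necks at once, within the homotopy class, and to gain energy on each one separately, because the collars may degenerate at unrelated speeds. Sections \ref{sec:conv} and \ref{sec:example} contain the proofs of Theorems \ref{thm:main} and \ref{thm:example}.

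\begin{rmk}
Huxol also asked whether solutions of \eqref{eq:limit} follow Weil--Petersson geodesics. In general they do not, see Remark \ref{rmk:geodesic}.
\end{rmk}

\section{The Limit on Short Time Intervals}\label{sec:short}

From now on $N$ has nonpositive curvature, and $E_0=1+E(u_0,g_0)$. In this section we write \eqref{eq:limit} as an ordinary differential equation for $g$ with Lipschitz right-hand side, and show that $g_\kappa$ solves it up to a small error as long as the injectivity radius is bounded below.

\subsection{Control of the metric}

A symmetric tensor is \emph{horizontal} if it is the real part of a holomorphic quadratic differential. We also write $P_g$ for the projection of symmetric tensors onto horizontal ones. Since $\Rea\Phi(u,g)=2u^*G-|du|_g^2\,g$, the metric equation in \eqref{eq:rescaled} is $\pt g=2P_g(u^*G)$.

A curve in $\M$ is horizontal if its velocity is, and its \emph{length} is $\int\norm{\pt g}_{L^2(M,g)}dt$. Such a curve preserves the volume form. For any family of maps along it,
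\begin{equation}\label{eq:variation}
\frac d{dt}E(u,g)=-\int_M\langle\tau_g(u),\pt u\rangle\,dv_g-\frac12\int_M\langle\pt g,u^*G\rangle\,dv_g .
\end{equation}
Along \eqref{eq:rescaled} the right-hand side is $-\kappa\norm{\tau_g(u)}_{L^2}^2-\frac14\norm{\pt g}^2_{L^2(M,g)}$. Hence $g_\kappa|_{[0,T]}$ has length at most $2\sqrt{E_0T}$.

Horizontal curves satisfy, with $C=C(\gamma)$,
\begin{equation}\label{eq:horizontal}
|\pt g|_g(x)\le \frac{C\norm{\pt g}_{L^2(M,g)}}{\inj_g(x)},\qquad
\Big|\frac d{dt}\inj_g(x)\Big|\le C\norm{\pt g}_{L^2(M,g)} .
\end{equation}
The first bound is the mean value inequality for holomorphic functions. The second holds for almost every $t$. It follows by integrating the first over a shortest noncontractible loop at $x$, along which the injectivity radius is comparable to $\inj_g(x)$. Sharper versions are in \cite{RTh}. We quote two further results.

\begin{lemma}\label{lem:metric}
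The horizontal curves which start at $g_0$, have length at most $L$ and satisfy $\inj(M,g(t))\ge\delta>0$ all lie in one $C^\infty$-compact subset of $\M$. If $\K\subset\M$ is $C^\infty$-compact and $m\ge4$, then for $g_1,g_2\in\K$ and every symmetric tensor $h$,
\[
\norm{P_{g_1}h}_{H^m}\le C\norm h_{L^1},\qquad
\norm{P_{g_1}h-P_{g_2}h}_{H^m}\le C\norm{g_1-g_2}_{H^m}\norm h_{L^1}.
\]
\end{lemma}

The first statement follows from \cite[Lemma 3.2]{RTh} as in \cite[Section 3.1]{Hu}. The second is \cite[Lemma 2.9]{Ru}, applied on a finite cover of $\K$. Below, $\K$ always denotes such a compact set, and constants may depend on it.

\subsection{The excess energy}

Every homotopy of maps into $N$ can be straightened to a \emph{geodesic homotopy} $u_r$, $r\in[0,1]$, whose tracks $r\mapsto u_r(x)$ are geodesics. For $\xi\in TM$ the function $r\mapsto|du_r(\xi)|$ is the norm of a Jacobi field, hence convex. By \cite{ES,Ha}, the set $\Ha(g)$ is nonempty and connected, and consists exactly of the minimisers of $E(\cdot,g)$ among Lipschitz maps homotopic to $u_0$. The Bochner formula and elliptic regularity bound all derivatives of a harmonic map at $x$ in terms of its energy and a lower bound for $\inj_g(x)$. We define the minimal energy and the \emph{excess} by
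\[
\En(g)=\min_{u\in\U}E(u,g),\qquad D(u,g)=E(u,g)-\En(g).
\]
The next lemma is a form of the convexity inequality of Korevaar and Schoen \cite{KS}.

\begin{lemma}\label{lem:convex}
For $u\in\U$ and $v\in\Ha(g)$ we have, with a universal constant,
\[
\norm{u^*G-v^*G}^2_{L^1(M,g)}\le C\,E(u,g)\,D(u,g).
\]
In particular $Q(g):=v^*G$ does not depend on the choice of $v\in\Ha(g)$.
\end{lemma}

\begin{proof}
On the unit tangent bundle $SM$ put $p=|du(\xi)|$ and $q=|dv(\xi)|$, so that $E(u,g)=\frac1{2\pi}\int_{SM}p^2$. The midpoint $w$ of a geodesic homotopy from $u$ to $v$ satisfies $|dw(\xi)|^2\le\frac12p^2+\frac12q^2-\frac14(p-q)^2$. Since $E(w,g)\ge E(v,g)$, we get $\int_{SM}(p-q)^2\le4\pi D(u,g)$. Also $\int_{SM}(p+q)^2\le8\pi E(u,g)$. The Cauchy--Schwarz inequality now bounds $\int_{SM}|p^2-q^2|$, which is comparable to $\norm{u^*G-v^*G}_{L^1}$.
\end{proof}

The set $\Ha(g)$ can jump as $g$ varies, but $Q(g)$ cannot.

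\begin{lemma}\label{lem:lip}
Let $g_1,g_2\in\K$, $\eps=\norm{g_1-g_2}_{C^0}$ and $u\in\U$. Then
\[
\norm{Q(g_1)-Q(g_2)}_{L^1}\le C\eps,\qquad D(u,g_2)\le C\big(D(u,g_1)+\eps^2\big),
\]
where the second constant also depends on a bound for the energy of $u$. Along a horizontal curve,
\begin{equation}\label{eq:dE}
\frac d{dt}\En(g)=-\frac12\int_M\langle\pt g,Q(g)\rangle\,dv_g .
\end{equation}
\end{lemma}

\begin{proof}
Choose $v_i\in\Ha(g_i)$ and put $A_i=g_i^{-1}dv_{g_i}$. The definitions give
\begin{equation}\label{eq:identity}
D(u,g_2)=D(u,g_1)+D(v_1,g_2)+\frac12\int_M\langle A_2-A_1,u^*G-Q(g_1)\rangle .
\end{equation}
Taking $u=v_2$, we find $D(v_1,g_2)\le C\eps\norm{Q(g_1)-Q(g_2)}_{L^1}$. On the other hand $\norm{Q(g_1)-Q(g_2)}_{L^1}^2\le CD(v_1,g_2)$ by Lemma \ref{lem:convex}. This proves the first estimate and also $D(v_1,g_2)\le C\eps^2$. The second estimate follows from \eqref{eq:identity} and Lemma \ref{lem:convex}. Finally $\En(g_2)-\En(g_1)=E(v_1,g_2)-E(v_1,g_1)+O(\eps^2)$, which gives \eqref{eq:dE}.
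\end{proof}

Formula \eqref{eq:dE} is known in great generality, see \cite{We}. We can now write \eqref{eq:limit} as
\[
\pt g=F(g):=2P_gQ(g).
\]
By Lemmas \ref{lem:metric} and \ref{lem:lip}, $F$ is Lipschitz on $\K$ in every $H^m$-norm, $m\ge4$. Suppose two curves $g_1,g_2:[0,T']\to\K$, $T'\le T$, have the same initial value and satisfy $\pt g_i=F(g_i)+R_i$. Then Gronwall's lemma gives
\begin{equation}\label{eq:gronwall}
\sup_{[0,T']}\norm{g_1-g_2}_{H^m}\le C\int_0^{T'}\big(\norm{R_1}_{H^m}+\norm{R_2}_{H^m}\big)\,dt .
\end{equation}
For $g_\kappa$ the error is $R_\kappa=2P_{g_\kappa}(u_\kappa^*G-Q(g_\kappa))$. While $g_\kappa\in\K$, Lemmas \ref{lem:metric} and \ref{lem:convex} show that
\begin{equation}\label{eq:error}
\norm{R_\kappa}_{H^m}\le C\,D(u_\kappa,g_\kappa)^{1/2}.
\end{equation}

\subsection{Evolution of the excess}

We need a qualitative form of the width inequality of Kappeler, Kuksin and Schroeder \cite{KKS}. Tildes denote universal covers and lifts.

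\begin{lemma}\label{lem:width}
Let $S$ be a compact connected surface, possibly with boundary, and let $\mathcal F$ be a family of mutually homotopic maps $S\to N$. Suppose that for each compact $\Omega\subset\tilde S$ the sets $\tilde w(\Omega)$, $w\in\mathcal F$, have uniformly bounded diameter. Then any two maps in $\mathcal F$ are joined by a geodesic homotopy with tracks of length at most $C(\mathcal F)$.
\end{lemma}

\begin{proof}
As $N$ is compact, we may choose the lifts to send a base point into a fixed compact set. The induced homomorphisms $\pi_1S\to\pi_1N$ then send each of finitely many generators into a finite set, so only finitely many homomorphisms occur. If two lifts induce the same one, their distance descends to $S$, and is uniformly bounded because it is so on a fundamental domain. Choose one map in $\mathcal F$ for each homomorphism and fix geodesic homotopies between these finitely many maps. Now concatenate and straighten.
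\end{proof}

\begin{prop}\label{prop:excess}
Let $g:[0,T']\to\K$, $T'\le T$, be a smooth horizontal curve with $\norm{\pt g}_{L^2}\le\Lambda$. Let $\kappa\ge1$ and $w_0\in\U$. Then the solution of $\pt w=\kappa\tau_{g(t)}(w)$, $w(0)=w_0$, exists on $[0,T']$ and satisfies $\norm{w(t)}_{C^k}\le C_k$ for all $k$. Moreover $D(t)=D(w(t),g(t))$ satisfies
\begin{align}
D'&\le-\kappa\norm{\tau_g(w)}_{L^2}^2+C\sqrt D,\label{eq:Dode}\\
D(t)&\le C\kappa^{-2/3}+\min\{D(0),C(\kappa t)^{-1}\}.\label{eq:Dbound}
\end{align}
The constants depend only on $\K,\Lambda,T,w_0$ and $N$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:metric}, $\pt g$ is bounded in every $C^k$. So $\frac d{dt}E\le CE$ by \eqref{eq:variation}, and the energy is bounded. In the time variable $\bar t=\kappa t$ the Bochner formula gives $(\partial_{\bar t}-\Delta_g)|dw|_g^2\le C|dw|_g^2$. Hence $|dw|$ is bounded, by the maximum principle for $\bar t\le1$ and by Moser's mean value inequality afterwards. The metrics are uniformly Lipschitz in $\bar t$ with values in every $C^k$. Linear $L^p$ and Schauder estimates on unit intervals of $\bar t$ therefore bound all spatial derivatives of $w$, and the solution extends to $[0,T']$.

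Subtracting \eqref{eq:dE} from \eqref{eq:variation} and using Lemma \ref{lem:convex} gives \eqref{eq:Dode}. If $w_r$ is a geodesic homotopy from $w$ to an element of $\Ha(g)$, convexity of the energy gives
\begin{equation}\label{eq:slope}
D(w,g)\le\norm{\tau_g(w)}_{L^2(M,g)}\norm{\partial_rw_r}_{L^2(M,g)}.
\end{equation}
The maps $w(t)$ and the harmonic maps for metrics in $\K$ are uniformly Lipschitz. By Lemma \ref{lem:width} we may thus take the last factor bounded, and $D'\le-2c\kappa D^2+C\sqrt D$. Consequently $D'\le-c\kappa D^2$ whenever $D\ge(C/c\kappa)^{2/3}$, which implies \eqref{eq:Dbound}.
\end{proof}

\subsection{Constructing the limit flow}

If $g_\kappa$ stays in $\K$ on $[0,T']\subset[0,T]$, then its velocity is bounded by Lemma \ref{lem:metric}, so Proposition \ref{prop:excess} applies to $u_\kappa$. With \eqref{eq:error} we obtain
\begin{equation}\label{eq:third}
\int_0^{T'}\norm{R_\kappa}_{H^m}\,dt\le C\kappa^{-1/3}.
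\end{equation}

\begin{prop}\label{prop:short}
There is a unique maximal solution $g:[0,T^*)\to\M$ of \eqref{eq:limit} in $\U$ with $g(0)=g_0$. It satisfies $\frac d{dt}\En(g)=-\frac14\norm{\pt g}_{L^2(M,g)}^2$. If $T^*<\infty$, then $\inj(M,g(t))\to0$ as $t\uparrow T^*$.
\end{prop}

\begin{proof}
By \eqref{eq:horizontal} and the length bound, $\inj(M,g_\kappa)\ge\frac12\inj(M,g_0)$ on an interval $[0,T_0]$ which depends only on $\gamma$, $E_0$ and a lower bound for $\inj(M,g_0)$. There the curves $g_\kappa$ lie in one set $\K$. By \eqref{eq:gronwall} and \eqref{eq:third} they are Cauchy in $C^0([0,T_0],H^m)$ for every $m$, and the limit satisfies $g(t)=g_0+\int_0^tF(g)$. Uniqueness follows from \eqref{eq:gronwall}, and the energy identity from \eqref{eq:dE}. For the last claim, restart the construction from $g(t)$ and a map in $\Ha(g(t))$.
\end{proof}

\section{Long-time Existence of the Limit Flow}\label{sec:global}

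We now prove Theorem \ref{thm:global}. We first describe a harmonic map on a thin collar by a single speed $a$, and then bound this speed by an energy comparison. The notation $(s,\theta)$, $\rho$, $X$ for collars is that of Lemma \ref{lem:collar} in the appendix.

\subsection{Harmonic maps on collars}

Let $v\in\Ha(g)$ have energy at most $E_0$. On the collar $\Col$ of a geodesic of length $\ell$ put
\[
\Theta(s)=\int_{\{s\}\times S^1}|v_\theta|^2d\theta,\qquad
\psi=\int_{\{s\}\times S^1}\big(|v_s|^2-|v_\theta|^2\big)d\theta,\qquad
a=\sqrt{\frac{\max\{\psi,0\}}{2\pi}} .
\]
As the Hopf differential is holomorphic, $\psi$ is independent of $s$. In particular $2\pi a^2X\le E_0$. Under \eqref{eq:limit} the first variation of length gives $\ell'=-\psi/(2\rho(0))=-\pi\psi/\ell$. Since $\ell X\ge\pi^2/2$,
\begin{equation}\label{eq:length}
\frac d{dt}\log\ell\ge-(aX)^2 .
\end{equation}
Exponential decay of the angular energy is a standard tool, see e.g.\ \cite{QT,RTnp}. In our setting it has a short proof.

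\begin{lemma}\label{lem:neck}
There are $\delta_0\in(0,1)$ and $C$, depending only on $E_0$ and $N$, with the following property. If $\ell\le\delta_0$, then $v|_\Col$ lifts to $\tilde v:\Col\to\tilde N$, and
\[
\Theta(s)\le Ce^{-(X-|s|)/3},\qquad d\big(\tilde v(s,\theta),\tilde v(s',\theta')\big)\le a|s-s'|+C .
\]
\end{lemma}

\begin{proof}
If the loops $v(s,\cdot)$ are not contractible, then each has length at least $2\inj N$, and so $E_0\ge 2X(\inj N)^2/\pi$. This is impossible for small $\ell$, so $v$ lifts.

Fix $s$ and put $f(\theta)=d(\tilde v(s,\theta),\tilde v(s,0))$, so that $f\le\frac12\sqrt{2\pi\Theta}$. Hessian comparison gives $(f^2/2)''\ge|v_\theta|^2-f|\nabla_\theta v_\theta|$. Integrating over the circle yields $\Theta\le\pi^2\int|\nabla_\theta v_\theta|^2d\theta$. Harmonicity and the sign of the curvature give $(\partial_s^2+\partial_\theta^2)|v_\theta|^2\ge2|\nabla_\theta v_\theta|^2$. Therefore $\Theta''\ge\Theta/9$. The gradient estimate bounds $\Theta(\pm X)$, and the maximum principle proves the first inequality.

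The average of $|v_s|$ over a circle is at most $((\psi+\Theta)/2\pi)^{1/2}\le a+\sqrt\Theta$. So some segment $[s,s']\times\{\theta_0\}$ has an image of length at most $a|s-s'|+C$. The images of the circles have bounded length, and the second inequality follows.
\end{proof}

\subsection{Bounding the length of necks}

\begin{prop}\label{prop:necks}
Let $g:[0,T^*)\to\M$, $T^*\le\infty$, be a solution of \eqref{eq:limit} in $\U$ which starts at $g_0$ and has finite length. Then $\inj(M,g(t))\ge ce^{-Ct}$ on $[0,T^*)$ for some $c,C>0$.
\end{prop}

\begin{proof}
\emph{Step 1: a fixed decomposition of $M$.}
Put $\delta=\delta_0/2$, and let $t_0<T^*$ be a time to be chosen. For each simple closed $g(t_0)$-geodesic $\sigma_i$ of length less than $\delta$, let $A_i$ be the annulus $\{2\pi\rho\le\delta\}$ in its collar. On $M_0=M\setminus\bigcup_i\operatorname{int}A_i$ we have $\inj_{g(t_0)}\ge\delta/2\pi$. Choose $t_0$ so that the length of $g|_{[t_0,T^*)}$ is small in terms of $\delta$ and $\gamma$. Then \eqref{eq:horizontal} gives, for $t\ge t_0$,
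\begin{equation}\label{eq:thick}
\inj_{g(t)}\ge\frac\delta{4\pi}\quad\text{and}\quad\tfrac14g(t_0)\le g(t)\le4g(t_0)\qquad\text{on }M_0 .
\end{equation}

Let $\ell_i(t)$ be the length of the $g(t)$-geodesic homotopic to $\sigma_i$, and $\Col_i(t)$ its collar. The two boundary curves of $A_i$ have $g(t)$-length at most $\delta_0$. Hence $\ell_i(t)\le\delta_0$, and both curves lie in $\Col_i(t)$. They bound an annulus there, which must be $A_i$ since $M$ is not a torus. Thus $A_i\subset\Col_i(t)$.

A simple closed $g(t)$-geodesic shorter than $\delta/2\pi$ misses $M_0$, so it is homotopic to some $\sigma_i$. By \eqref{eq:length} it therefore suffices to bound the numbers $a_iX_i$ belonging to the collars $\Col_i(t)$, uniformly for $t\in[t_0,T^*)$.

Suppose they are unbounded. Then there are times $t_n$, maps $v_n\in\Ha(g(t_n))$ and a nonempty set $I$ of indices such that $a_iX_i\to\infty$ for $i\in I$, while $a_jX_j$ stays bounded for $j\notin I$. We suppress $n$ in the collar data. Constants below are independent of $n$.

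\emph{Step 2: a homotopic map with bounded necks.}
Let $S$ be a component of $M\setminus\bigcup_{i\in I}\operatorname{int}A_i$. Triangulate $S$ so that each triangle lies in $M_0$ or in some $A_j$ with $j\notin I$. On each triangle the lifts of $v_n$ have images of bounded diameter. In the first case this follows from \eqref{eq:thick} and the gradient estimate, and in the second from Lemma \ref{lem:neck}. Every compact subset of $\tilde S$ lies in a connected finite union of triangles. So Lemma \ref{lem:width} provides homotopies from $v_n|_S$ to $u_0|_S$ with tracks of bounded length.

Define $w_n:M\to N$ to be $v_n$ on every such $S$. For $i\in I$, divide $A_i$ into three parallel annuli. On the middle one let $w_n$ be a reparametrised copy of $u_0|_{A_i}$. On the outer two let it run through the homotopies just found, restricted to the two components of $\partial A_i$. Then $w_n$ is continuous. Running these homotopies on the surfaces $S$ while shrinking the outer annuli deforms $w_n$ to $u_0$. Moreover $w_n|_{A_i}$ has a lift $\tilde w_n:A_i\to\tilde N$ with image of diameter at most $C$.

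\emph{Step 3: the energy comparison.}
Fix $i\in I$ and drop this index. Since $a^2X$ is bounded and $aX\to\infty$, we have $X\to\infty$ and $\ell\to0$. Put $X'=\frac34X$ and $Z=\{|s|\le X'\}\subset\Col$. On $Z$ the injectivity radius is at most $C\ell$. For large $n$ the set $Z$ thus misses $M_0$, and so lies in the interior of $A$. Let $A^\pm\subset\{\pm s>X'\}$ be the two components of $A\setminus Z$.

Lift $v_n$ to $\tilde v_n:\Col\to\tilde N$. There are deck transformations $\omega^\pm$ with $\tilde w_n=\omega^\pm\tilde v_n$ on $A^\pm\cap\partial A$. By Step 2 and Lemma \ref{lem:neck}, the loops $c^\pm=\omega^\pm\tilde v_n(\pm X',\cdot)$ satisfy
\[
d(c^-(\theta),c^+(\theta))\le2a(X-X')+C=\tfrac12aX+C .
\]
Replace $\tilde w_n$ on $A^\pm$ by $\omega^\pm\tilde v_n$. On $Z$ replace it by the map which, for each $\theta$, follows the geodesic from $c^-(\theta)$ to $c^+(\theta)$ at constant speed. The values on $\partial A$ are unchanged and $\tilde N$ is contractible, so the homotopy class is preserved.

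Doing this for all $i\in I$ produces a Lipschitz map $w_n'$, homotopic to $u_0$, which equals $v_n$ outside the cylinders $Z$. On each $Z$, convexity bounds $|\partial_\theta w_n'|$ by $\max_\pm|\partial_\theta c^\pm|$. Using conformal invariance and $X^2e^{-X/12}\le C$, we find
\[
E(w_n';Z)\le\frac{\pi}{2X'}\big(\tfrac12aX+C\big)^2+X'\big(\Theta(X')+\Theta(-X')\big)
\le\frac\pi{2X'}\Big[\big(\tfrac12aX+C\big)^2+C\Big].
\]
On the other hand,
\[
E(v_n;Z)\ge\psi X'=\frac\pi{2X'}\big(\tfrac32aX\big)^2 .
\]
As $aX\to\infty$, for large $n$ the map $w'_n$ has strictly less energy than $v_n$ on every one of these cylinders. This contradicts the minimality of $v_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
If the time $T^*$ in Proposition \ref{prop:short} were finite, the energy identity would bound the length of $g$ by $2\sqrt{E_0T^*}$. Proposition \ref{prop:necks} would then bound the injectivity radius below on $[0,T^*)$, contrary to Proposition \ref{prop:short}.
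\end{proof}

\begin{rmk}\label{rmk:geodesic}
By \eqref{eq:dE}, the flow \eqref{eq:limit} projects to the Weil--Petersson gradient flow of $\En$ on Teichm\"uller space, up to a constant factor. Take $N=M$ with a hyperbolic metric and $u_0=\mathrm{id}$. Then $\En$ is smooth, positive and proper, and its only critical point is a nondegenerate minimum \cite{Tr}. Its level sets are therefore connected.

Suppose all flow lines were reparametrised geodesics. Then $\nabla|\nabla\En|^2=2\nabla_{\nabla\En}\nabla\En$ would be a multiple of $\nabla\En$, so $|\nabla\En|$ would be constant on each level set. Join the minimum to its image under a Dehn twist and iterate. The resulting path meets every level set and has injectivity radius bounded below, so along it $|\nabla\En|\le C\norm\Phi_{L^2}\le C\norm\Phi_{L^1}\le C\En$. Thus $\log\En$ would be proper and Lipschitz, and the Weil--Petersson metric would be complete. This is false \cite{Wo}.
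\end{rmk}

\section{Convergence of the Rescaled Flows}\label{sec:conv}

The three parts of Theorem \ref{thm:main} are proved in turn in the following subsections.

\subsection{Convergence of the metric}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
By Theorem \ref{thm:global}, $\delta=\min_{[0,T]}\inj(M,g(t))$ is positive. Let $\K$ be the set given by Lemma \ref{lem:metric} for the length $2\sqrt{E_0T}$ and the lower bound $\delta/2$. Let $T_\kappa\le T$ be maximal such that $\inj(M,g_\kappa)\ge\delta/2$ on $[0,T_\kappa]$. On this interval \eqref{eq:gronwall} and \eqref{eq:third} give $\norm{g_\kappa-g}_{H^m}\le C\kappa^{-1/3}$. For large $\kappa$ this implies $\inj(M,g_\kappa(T_\kappa))>\delta/2$, so $T_\kappa=T$. The estimate follows by Sobolev embedding.

By Proposition \ref{prop:excess}, the maps $u_\kappa(t)$ with $\kappa\ge\kappa_0$ and $t\le T$ lie in a $C^\infty$-compact set $\mathcal B\subset\U$. If $\kappa_n\to\infty$ and $t_n\to t\in(0,T)$, then \eqref{eq:Dbound} shows that each limit of $u_{\kappa_n}(t_n)$ has excess zero with respect to $g(t)$. Since $T$ is arbitrary, this completes the proof.
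\end{proof}

\subsection{The optimal rate}

A lift of a map in $\U$ determines an action of $\pi_1M$ on $\tilde N$. The words \emph{invariant} and \emph{equivariant} refer to this action. Along a geodesic homotopy we have $\frac{d^2}{dr^2}E(u_r,g)=\mathcal I_{u_r}(\partial_ru_r)$, where
\[
\mathcal I_w(V)=\int_M\big(|\nabla V|^2-\tr_g\langle R^N(V,dw)dw,V\rangle\big)\,dv_g
\]
is a sum of two nonnegative terms.

We recall Hartman's description \cite{Ha} of the degenerate case in negative curvature. Suppose $v\in\Ha(g)$ and $\mathcal I_v(V)=0$ for some $V\ne0$. Then $V$ is parallel and $dv$ takes values in its span. There are two possibilities.
\begin{enumerate}
\item[(a)] The map $v$ is constant. Then so is every harmonic map in $\U$, for every metric.
\item[(b)] The lift $\tilde v$ is a nonconstant map into an invariant geodesic line, which is tangent to $V$ and on which $\pi_1M$ acts by translations. Then every equivariant harmonic map, for every metric, takes values in this line, since otherwise projecting to the line would lower its energy.
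\end{enumerate}

\begin{lemma}\label{lem:coercive}
Let $N$ be negatively curved or locally symmetric, and let $\mathcal B\subset\U$ be $C^\infty$-compact. For all $u\in\mathcal B$ and $g\in\K$ we can write $u=\exp_vW$ with $v\in\Ha(g)$ and
\[
\norm W_{L^2}^2\le CD(u,g).
\]
Consequently $D(u,g)\le C\norm{\tau_g(u)}_{L^2}^2$.
\end{lemma}

\begin{proof}
Consider representations $u=\exp_vW$ with $v\in\Ha(g)$. The function $|W|$ is the distance between two lifts, and so is uniformly Lipschitz. An $L^2$-bound on $W$ therefore gives a $C^0$-bound, and then bounds in every $C^k$ because $W=\exp_{\tilde v}^{-1}\tilde u$. Hence some representation minimises $\norm W_{L^2(M,g)}$. By Lemma \ref{lem:width} the minimisers are uniformly bounded in every $C^k$.

Suppose the first claim fails. Then there are minimising representations $u_n=\exp_{v_n}W_n$, for metrics $g_n$, with $d_n=\norm{W_n}_{L^2(M,g_n)}>0$ and $D(u_n,g_n)=o(d_n^2)$. We may assume that $(g_n,v_n,W_n)\to(g,v,W)$ smoothly. We claim that a subsequence of $W_n/d_n$ converges in $L^2$ to a field $V$ of norm one with $\mathcal I_v(V)=0$.

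If $W\ne0$, then $\exp_vW$ has excess zero. So the energy is constant along $\exp_v(rW)$, $r\in[0,1]$, and the claim follows. If $W=0$, put $u_{n,r}=\exp_{v_n}(rW_n)$. Taylor's formula gives
\[
D(u_n,g_n)=\int_0^1(1-r)\,\mathcal I_{u_{n,r}}(\partial_ru_{n,r})\,dr .
\]
So for suitable $r=r_n$ the fields $V_n=\partial_ru_{n,r}/d_n$, which have norm one, satisfy $\mathcal I_{u_{n,r_n}}(V_n)\to0$. They are bounded in $H^1$, and $u_{n,r_n}\to v$ smoothly. A subsequence thus converges in $L^2$ to some $V$ with $\mathcal I_v(V)=0$. Since $|V_n-W_n/d_n|\le C|W_n|\,|V_n|$, the claim follows again.

Next we find smooth curves in $\Ha(g_n)$ through $v_n$ whose velocities $\xi_n$ converge to $V$. In case (a) we move the constant maps, and in case (b) we translate along the line. Now let $N$ be locally symmetric. The field $V$ is parallel and $R^N(dv(\cdot),V)V=0$. Since $R^N$ is parallel, the Jacobi fields of the family of lines $r\mapsto\exp_{\tilde v(x)}(rV)$ are parallel, so these lines stay at bounded distance from each other. Any two of them lie in a common flat, and so they determine the same one-parameter group of transvections of $\tilde N$. This group commutes with $\pi_1M$, which permutes the lines. Applying it to lifts $\tilde v_n\to\tilde v$ gives the required curves.

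The minimality of $W_n$ implies $\int\langle W_n,\xi_n\rangle\,dv_{g_n}=0$. Dividing by $d_n$ and passing to the limit gives $\norm V_{L^2}=0$, a contradiction. The second claim follows from the first and \eqref{eq:slope}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
By Lemma \ref{lem:coercive} and \eqref{eq:Dode}, the excess of $(u_\kappa,g_\kappa)$ satisfies
\[
D'\le-4c\kappa D+C\sqrt D\le-2c\kappa D+C/\kappa .
\]
Hence $\sqrt{D(t)}\le C(\kappa^{-1}+e^{-c\kappa t})$. The integral of this over $[0,T]$ is $O(\kappa^{-1})$, so \eqref{eq:gronwall} and \eqref{eq:error} give the estimate for the metrics.

For $t\le1/\kappa$ the estimate for the maps follows from their uniform bounds. Otherwise put $t'=t-1/\kappa$. On $[t',t]$ the metrics $g_\kappa$ differ from $g(t)$ by $O(\kappa^{-1})$ in every $C^k$. Lemmas \ref{lem:lip} and \ref{lem:coercive} give $v\in\Ha(g(t))$ with $\norm{u_\kappa(t')-v}_{L^2}\le C(\kappa^{-1}+e^{-c\kappa t})$. On the corresponding unit interval of $\bar t$, the difference $y=u_\kappa-v$ solves a linear system
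\[
\partial_{\bar t}y=\Delta_{g_\kappa}y+b_1\cdot\nabla y+b_0y+\tau_{g_\kappa}(v).
\]
All spatial derivatives of the coefficients are bounded, and those of the last term are $O(\kappa^{-1})$. Linear parabolic estimates give $\norm{y(t)}_{C^k}\le C(\norm{y(t')}_{L^2}+\kappa^{-1})$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Put $R_0=2P_{g_0}(u_0^*G-Q(g_0))$. The bounds of Proposition \ref{prop:excess} give $\kappa(g_\kappa-g)(\bar t/\kappa)=\bar tR_0+O(\bar t^{\,2})$ for small $\bar t$, uniformly in $\kappa$. So if $R_0\ne0$, then $\sup_{[0,T]}\norm{g_\kappa-g}_{C^0}\ge c/\kappa$. This happens in every homotopy class. Indeed, given a horizontal $h\ne0$, we can make $\int\langle h,u_0^*G\rangle\,dv_{g_0}$ as large as we like by letting $u_0$ oscillate rapidly in a small disc, in a direction on which $h$ is positive.
\end{rmk}

\subsection{Convergence of the map}

Let $U$ be the harmonic map flow on $(M,g_0)$ starting at $u_0$. Fix a lift $\tilde U$ and let $\tilde v_0$ be its limit at infinite time. We single out one harmonic map for each metric by confining it to a submanifold. The structure of sets of homotopic harmonic maps that lies behind this goes back to Schoen--Yau \cite{SY} for analytic targets and Sunada \cite{Su} for locally symmetric ones.

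\begin{lemma}\label{lem:slice}
Let $N$ be negatively curved or real analytic. Then the image of $\tilde v_0$ lies in an invariant complete totally geodesic submanifold $Y=Y'\times\R^p$ of $\tilde N$ with the following properties. The group $\pi_1M$ acts on the factor $\R^p$ by translations. For any $g$, two equivariant $g$-harmonic maps into $Y$ differ by a translation of $\R^p$.
\end{lemma}

\begin{proof}
In negative curvature, let $Y$ be a point if $v_0$ is constant, the invariant line if (b) occurs, and $\tilde N$ otherwise.

Let $N$ be analytic, and let $w_0\ne w_1$ be equivariant maps which are harmonic for the same metric. Extend their geodesic homotopy $w_r$ to $r\in\R$. For $r\in[0,1]$ we have $\mathcal I_{w_r}(\partial_rw_r)=0$, so $|dw_r(\xi)|^2$ is constant in $r$. By analyticity it is constant on $\R$. Thus the lines $r\mapsto w_r(x)$ are mutually parallel. The union of all lines parallel to them splits as $P=P'\times\R$, and in an analytic Hadamard manifold it is a complete totally geodesic submanifold \cite[\S2]{BGS}. Both $P$ and the parallel field along its $\R$-factor are invariant, and $w_1$ is a translate of $w_0$ along this factor.

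Let $Y_1$ be a nonempty connected invariant complete totally geodesic submanifold of least dimension. If such a set $P$ meets $Y_1$, then it contains $Y_1$, because the intersection is again a submanifold of this kind. The nearest point projection of $\tilde v_0$ to $Y_1$ does not have larger energy, so it is harmonic. If it equals $\tilde v_0$, put $Y=Y_1$. Otherwise apply the previous paragraph to these two maps, and let $Y$ be the corresponding translate of $Y_1$ in $P$. In both cases $Y$ is invariant, has least dimension and contains the image of $\tilde v_0$.

The invariant parallel vector fields on $Y$ split off a factor $\R^p$. If $w_0\ne w_1$ take values in $Y$, then $Y$ lies in their set $P$. The parallel field of $P$ is tangent to $Y$ at $w_0(x)$, hence everywhere on $Y$. It is therefore tangent to $\R^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 3]
Let $\beta:Y\to\R^p$ be the projection. For an equivariant map $w$ into $Y$ put
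\[
\mu(w)=\int_M(\beta\circ w-\beta\circ\tilde v_0)\,dv_{g_0}.
\]
By projecting to $Y$ and translating, we find an equivariant $g(t)$-harmonic map $\tilde u(t)$ into $Y$ with $\mu(\tilde u(t))=0$. It is unique by Lemma \ref{lem:slice}, and $\tilde u(0)=\tilde v_0$.

Suppose $w_n$ are uniformly Lipschitz equivariant maps into $Y$ with $\mu(w_n)=0$ and $D(w_n,g(t))\to0$. We claim that $w_n\to\tilde u(t)$ uniformly. If not, then along a subsequence the geodesic homotopy from $\tilde u(t)$ to $w_n$ contains a map at a fixed uniform distance $\eps>0$ from $\tilde u(t)$. By convexity, and since $\beta$ is affine, these maps have all the properties assumed of $w_n$. A subsequence of them converges uniformly to a minimiser with values in $Y$ and $\mu=0$, contradicting uniqueness. With Lemma \ref{lem:lip}, the claim shows in particular that $\tilde u$ is continuous in $t$.

Now let $w_\kappa$ be the equivariant solution of
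\[
\pt w_\kappa=\kappa\tau_{g_\kappa(t)}(w_\kappa),\qquad w_\kappa(0)=\tilde v_0 .
\]
It stays in $Y$, by the maximum principle applied to the convex function $d^2(\cdot,Y)$. The map $\beta\circ w_\kappa$ solves the linear heat equation, its differential descends to $M$, and $dv_{g_\kappa}=dv_{g_0}$. So $\mu(w_\kappa)\equiv0$. By Proposition \ref{prop:excess}, $w_\kappa$ is uniformly Lipschitz in space and has excess $O(\kappa^{-2/3})$. Applying the claim to $w_{\kappa_n}(t_n)$ with $t_n\to t$, we conclude that $w_\kappa\to\tilde u$ uniformly on $\tilde M\times[0,T]$.

As in \cite{Ha}, the quantity $\sup_Md(\tilde u_\kappa(t),w_\kappa(t))$ is nonincreasing in $t$. Indeed, both maps solve the same equation and $d^2$ is convex on $\tilde N\times\tilde N$. For fixed $\bar t$ we have $\tilde u_\kappa(\bar t/\kappa)\to\tilde U(\bar t)$ as $\kappa\to\infty$, by the uniform estimates and uniqueness for the harmonic map flow (this is also \cite[Theorem 1.1]{Hu}). Hence
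\[
\limsup_{\kappa\to\infty}\ \sup_{M\times[\eps,T]}d(\tilde u_\kappa,w_\kappa)\le\sup_Md(\tilde U(\bar t),\tilde v_0).
\]
The right-hand side tends to zero as $\bar t\to\infty$. So $u_\kappa\to u$ uniformly on $M\times[\eps,T]$, and interpolation with the uniform bounds gives convergence in every $C^k$.
\end{proof}

\section{A Target for which the Maps do not Converge}\label{sec:example}

Our target contains a product of a surface with an interval, along which harmonic maps can slide freely. We add a sequence of ever weaker bumps which push the map alternately up and down. Which bump has the last effect then depends on $\kappa$.

\subsection{The target metrics}

Take a closed orientable hyperbolic three-manifold $N$ with an embedded closed orientable totally geodesic surface $(B,G_B)$, for example the double of a manifold with totally geodesic boundary. For small $b>0$, a neighbourhood of $B$ is $B\times[-3b,3b]$ with metric $dz^2+\cosh^2z\,G_B$. Choose a smooth positive even function $f_0$ which equals $\cosh$ near $\pm3b$, is constant on $[-b,b]$, and has $f_0''>0$ for $|z|>b$.

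Put $z_j=(-1)^jb/2$, and let $\chi_j\in C_c^\infty(-3b,3b)$ be nonnegative and equal to $(z-z_j)^2$ on $[-2b,2b]$. We replace the metric on the neighbourhood by
\[
G_j=dz^2+f_j^2\,G_B,\qquad f_j(x,z)=f_0(z)+\sum_{i=1}^j\eps_i\phi_i(x)\chi_i(z).
\]
Here the $\phi_i\ge0$ are smooth functions on $B$ with disjoint supports, and $\eps_i>0$. The warped product $G_0$ has nonpositive curvature.

\begin{lemma}\label{lem:npc}
If $G_{j-1}$ has nonpositive curvature and $\phi_j$ is given, then $G_j$ has nonpositive curvature for all small $\eps_j$.
\end{lemma}

\begin{proof}
We work over $\supp\phi_j$ and drop the index $j$. The surfaces $\{z=\text{const}\}$ are umbilic with principal curvature $\lambda=f_z/f$. For small $\eps$ their tangent planes have curvature at most $-c$. Planes containing $\partial_z$ have curvature $-f_{zz}/f\le-c\eps\phi$. By the Codazzi equation, the mixed components of the curvature tensor are bounded by $C|d_x\lambda|\le C\eps|d\phi|\le C\eps\sqrt\phi$, where the last step uses $\phi\ge0$. Any plane has an orthonormal basis $e_1$, $\cos\alpha\,e_2+\sin\alpha\,\partial_z$ with $e_1,e_2\perp\partial_z$. Its curvature is at most
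\[
-c\cos^2\alpha+C\eps\sqrt\phi\,|\sin\alpha\cos\alpha|-c\eps\phi\sin^2\alpha,
\]
which is nonpositive once $C^2\eps\le4c^2$.
\end{proof}

\subsection{A limit flow whose image retreats}

Let $B'\subset B$ be a pair of pants with geodesic boundary. Choose $u_0:M\to B'\times\{0\}$ with noncyclic image in $\pi_1B$. For each $g$ there is a unique harmonic map $v_g:(M,g)\to B$ homotopic to $u_0$, and by compactness it depends continuously on $g$. Projection to a convex lift of $B'$ shows that $v_g(M)\subset B'$. This image has positive area, because a harmonic map of rank at most one takes values in a geodesic \cite{Sa}.

Let $g^j$ be the solution of \eqref{eq:limit} for the target $(N,G_j)$ starting at $g_0$, and put $v^j(t)=v_{g^j(t)}$. For $j=0$ the surface $B\times\{0\}$ is totally geodesic, so $(v^0(t),0)\in\Ha(g^0(t))$.

\begin{lemma}\label{lem:retreat}
There is $T>1$ with $v^0(1)(M)\not\subset v^0(T)(M)$.
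\end{lemma}

\begin{proof}
Otherwise the areas of the images are bounded below for $t\ge1$. By the energy identity there are $t_n\to\infty$ at which the Hopf differentials of $v_n=v^0(t_n)$ tend to zero in $L^2(M,g^0(t_n))$. By Lemma \ref{lem:neck}, the parts $\{|s|\le X-L\}$ of the collars with $\ell\le\delta_0$ cover an area of at most $\int|\partial_sv_n||\partial_\theta v_n|\le Ce^{-L/6}$. Fixing $L$ large, we find points $x_n$ outside these parts at which both $|dv_n|$ and the injectivity radius are bounded below.

A pointed subsequential limit at $x_n$ is a nonconstant, weakly conformal harmonic map of finite energy from a complete hyperbolic surface of finite area into $B'$. It extends over the punctures \cite{SU}. The extension is holomorphic or antiholomorphic, and so maps onto $B$. This is impossible since $B'\ne B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
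Fix $T$ as in Lemma \ref{lem:retreat} and put $\Omega_j=\bigcup_{i\le j}\supp\phi_i$. We choose $\phi_j$, $\eps_j$ and $t_j\in[1,T)$ inductively so that
\begin{equation}\label{eq:induction}
v^j(t)(M)\cap\Omega_j=\emptyset\ \text{ for }t\in[t_j,T],\qquad v^j(t_j)(M)\not\subset v^j(T)(M).
\end{equation}
For $j=0$ take $t_0=1$.

Assume \eqref{eq:induction} for $j-1$. Let $h(t)$ be the largest distance from a point of $v^{j-1}(t)(M)$ to the set $v^{j-1}(T)(M)$. Then $h$ is continuous, $h(T)=0$, and $h_0=h(t_{j-1})>0$ is attained at a point $q\notin\Omega_{j-1}$. Let $t_j$ be the last time before $T$ at which $h=h_0/2$. Choose $\phi_j$ with $\phi_j(q)>0$, supported within distance $h_0/4$ of $q$ and away from $\Omega_{j-1}$.

A $G_j$-harmonic map has excess $O(\eps_j)$ with respect to $G_{j-1}$. By Lemma \ref{lem:convex}, $g^j$ therefore solves the equation for $g^{j-1}$ with an error $O(\eps_j^{1/2})$ while it stays in a set $\K$. As in the proof of part 1 of Theorem \ref{thm:main}, $g^j\to g^{j-1}$ on $[0,T]$ as $\eps_j\to0$. Hence for small $\eps_j$, \eqref{eq:induction} holds, the maps $v^j(t)$ miss $\Omega_{j-1}$ for all $t\in[t_{j-1},T]$, and the image of $v^j(t_{j-1})$ meets $\{\phi_j>0\}$.

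We next determine $\Ha(g^j(t))$ for $t\in[t_{j-1},T]$. A map $(w,\zeta)$ into $B\times(-3b,3b)$, with $w$ homotopic to $u_0$ in $B$, has energy
\[
\frac12\int_M\big(f_j(w,\zeta)^2|dw|^2+|d\zeta|^2\big)\ \ge\ \frac12f_0(0)^2\int_M|dv^j(t)|^2 .
\]
The set where $dv^j(t)\neq0$ is dense \cite{Sa}. So equality holds exactly when $w=v^j(t)$, $\zeta$ is a constant in $[-b,b]$, and $f_j(w,\zeta)\equiv f_0(0)$. The map $(v^j(t),z_j)$ is such a case. The equality cases are thus local minimisers, hence harmonic. They form an open and closed subset of the connected set $\Ha(g^j(t))$, and so make up all of it. At $t=t_{j-1}$ the only one is $(v^j(t_{j-1}),z_j)$.

Apply part 1 of Theorem \ref{thm:main} to the target $G_j$. It shows that $z\circ u_\kappa(t_{j-1})\to z_j$ uniformly, and that for large $\kappa$ the maps $u_\kappa(t)$, $t\in[t_{j-1},T]$, take values in $(B\setminus\Omega_{j-1})\times(-2b,2b)$. On this set the function $(z-z_j)^2$ is convex, since its Hessian is $2dz^2+2(z-z_j)f_j\,\partial_zf_j\,G_B$. By the maximum principle, $z\circ u_\kappa(T)\to z_j$ uniformly. Fix $\kappa_j\ge j$ such that
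\begin{equation}\label{eq:alternate}
u_{\kappa_j}(T)(M)\subset B\times(z_j-b/4,\,z_j+b/4).
\end{equation}

For fixed $\kappa$, the solution of \eqref{eq:rescaled} on $[0,T]$ depends continuously on the nonpositively curved target metric in the $C^\infty$-topology. This follows from the estimates of Lemma \ref{lem:metric} and Proposition \ref{prop:excess}, together with uniqueness \cite{Ru}. So \eqref{eq:alternate} persists in a closed neighbourhood of $G_j$. We choose each later $\eps_i$ so small that the metrics $G_i$ converge smoothly to a metric $G$ lying in all these neighbourhoods. Then $G$ has nonpositive curvature, and for this target \eqref{eq:alternate} holds for every $j$. Since $z_j$ alternates between $\pm b/2$, the maps $u_\kappa(T)$ do not converge.
\end{proof}

\appendix
\section{Appendix}

The following form of the collar lemma is used in Section \ref{sec:global}; see \cite[Chapter 4]{Bu} and the appendix of \cite{RTnp}.

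\begin{lemma}\label{lem:collar}
Let $g\in\M$. A simple closed geodesic $\sigma$ of length $\ell<2\arsinh1$ has a neighbourhood $\Col$ isometric to $[-X,X]\times S^1$ with metric $\rho(s)^2(ds^2+d\theta^2)$, where
\[
\rho(s)=\frac{\ell}{2\pi\cos(\ell s/2\pi)},\qquad X=\frac{2\pi}\ell\Big(\frac\pi2-\arctan\sinh\frac\ell2\Big).
\]
These collars are disjoint, there are at most $3\gamma-3$ of them, and they contain all points with $\inj_g<\arsinh1$. We have $\rho\le\inj_g\le\pi\rho$ on $\Col$, and $1/\pi\le\rho(X)\le1$. Every closed curve freely homotopic to $\sigma$ of length less than $2\arsinh1$ lies in $\Col$.
\end{lemma}

\end{document}
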